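\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{mainres}{Theorem}
\renewcommand{\themainres}{\Alph{mainres}}
\newtheorem{mainthm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prp]{Remark}

\title[A short proof of large mass rigidity in 2D]
{A short proof of large mass rigidity\\ for a liquid drop model in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

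\begin{abstract}
Liquid drops of large mass with a rapidly decaying repulsion are described by the energy
$P-\gamma P_\eps$, where $0<\gamma<1$ and $P_\eps$ is a nonlocal approximation of the perimeter
$P$. Merlet and Pegon proved that in the plane, for small $\eps$, disks are the only minimizers
of this energy at fixed area. We give a short and elementary proof of their theorem.

We first compare the area that a polygon loses under one translation with its anisotropic
perimeter relative to a lens. Averaging over the translations then bounds the excess of $P_\eps$
over its value on the disk by $1+o(1)$ times the isoperimetric deficit, for all competitors at
once. The proof needs no existence, convexity or regularity result for minimizers, and no
expansion near the disk. It removes the smoothness assumption on the kernel, and it shows that
disks are the only minimizers for every $\eps>0$ when $\gamma\leq 2/\pi$.
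\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To a measurable radial kernel $G:\R^2\to[0,+\infty)$ one associates the nonlocal perimeter
\[
P_G(E)\coloneqq 2\iint_{E\times(\R^2\setminus E)}G(x-y)\dd x\dd y .
\]
For $\eps>0$ and $\gamma\in(0,1)$, put $G_\eps(x)\coloneqq\eps^{-3}G(x/\eps)$ and
$\calF_{\gamma,\eps}\coloneqq P-\gamma P_{G_\eps}$. This paper is about the problem
\begin{equation}\label{minpb}\tag{$\mathcal{P}_{\gamma,\eps}$}
\min\Big\{\calF_{\gamma,\eps}(E)~:~E\subseteq\R^2\text{ of finite perimeter},\ |E|=|B_1|\Big\}.
\end{equation}
Under the normalization \ref{Hint} below, $P_{G_\eps}(E)$ tends to $P(E)$ as $\eps\to0$
(see \cite{Dav}). The two terms of the energy thus have opposite signs and the same order of
magnitude, and the second cannot be treated as a vanishing perturbation of the first.

Small values of $\eps$ correspond to large masses in a model of Gamow type. If $G$ is integrable
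and we set $\widetilde G\coloneqq2\gamma G$ and $F\coloneqq\eps^{-1}E$, then
\[
\eps^{-1}\calF_{\gamma,\eps}(E)
=P(F)+\iint_{F\times F}\widetilde G(x-y)\dd x\dd y-\|\widetilde G\|_{L^1}|F|.
\]
Solving \eqref{minpb} therefore amounts to solving, with $m=\pi\eps^{-2}$,
\begin{equation}\label{mingam}\tag{$\mathcal{G}_m$}
\min\Big\{P(F)+\iint_{F\times F}\widetilde G(x-y)\dd x\dd y~:~|F|=m\Big\}.
\end{equation}

For Riesz kernels in the plane, Kn\"upfer and Muratov \cite{KM} showed that \eqref{mingam} is
solved by disks when $m$ is small and has no solution when $m$ is large. For the Coulomb kernel in
$\R^3$, the exact range of masses was recently found by Chodosh and Gianocca \cite{CG}. Kernels
with a finite first moment behave differently. Pegon \cite{Peg} proved that \eqref{minpb} and its
analogues in higher dimension have minimizers for small $\eps$, and that these approach a ball.
We refer to \cite{BDT,CDR} for recent existence results for such kernels.

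Merlet and Pegon \cite{MP} then showed that the planar minimizers are exactly disks. Starting
from the results of \cite{Peg}, they prove that minimizers are convex, deduce that their
boundaries are Lipschitz graphs close to a circle, and conclude with a Fuglede-type expansion of
the energy. Goldman, Merlet and Pegon \cite{GMP} extended the result to all dimensions by means
of a $C^{1,\alpha}$ regularity theory which is uniform in $\eps$. Our purpose is to give a direct
proof of the theorem of \cite{MP} which goes through none of these steps. The argument is planar,
and does not replace \cite{GMP} in dimension three or more.

We make two assumptions on the kernel:
\begin{enumerate}[label=(H\arabic*)]
\item\label{Hrad} $G(x)=g(|x|)$ for a measurable function $g:(0,+\infty)\to[0,+\infty)$;
\item\label{Hint} $\int_{\R^2}|x|G(x)\dd x=\pi/2$. Equivalently,
$\mathrm{d}\mu(s)\coloneqq4s^2g(s)\dd s$ is a probability measure on $(0,+\infty)$.
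\end{enumerate}
These are the first two assumptions of \cite{MP}. The main theorem there requires a third one,
namely that $G\in W^{1,1}_{\mathrm{loc}}(\R^2\setminus\{0\})$, that $|x|^2\nabla G$ be
integrable, and that $g'(r)=O(r^{-3})$ at infinity. We do not need it.

\begin{mainres}[Disks are the only minimizers]\label{thm:main}
Let $\gamma\in(0,1)$ and let $G$ satisfy \ref{Hrad} and \ref{Hint}. There is
$\eps_A=\eps_A(G,\gamma)>0$ such that, for $0<\eps<\eps_A$, the minimizers of \eqref{minpb} are
exactly the disks of radius $1$, up to negligible sets. If $\gamma\leq2/\pi$, this holds for every
$\eps>0$.
\end{mainres}

The first moment of $\widetilde G$ is $\gamma\pi$. So, for an integrable kernel, disks are the
only solutions of \eqref{mingam} for all large masses if this moment is less than $\pi$, and for
\emph{all} masses if it is at most $2$.

The proof has two steps. In the first one the kernel plays no role. We fix a distance $r>0$ and
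measure the area lost by $E$ under the translations of length $r$:
\[
D_r(E)\coloneqq\int_{\bbS^1}|E\setminus(E+r\sigma)|\dH_\sigma .
\]

\begin{mainthm}[Comparison with the disk at a fixed distance]\label{thm:fixed}
Let $\alpha\in(0,\pi/2]$ and $r=2\sin\alpha$. Every set of finite perimeter $E\subseteq\R^2$ with
$2\alpha-\sin2\alpha\leq|E|<\infty$ satisfies
\begin{equation}\label{eq:fixed}
D_r(E)-D_r(B_1)\leq4\alpha\,\big(P(E)-P(B_1)\big).
\end{equation}
\end{mainthm}

The condition on the area always holds when $|E|=\pi$. To prove \eqref{eq:fixed} we work in one
direction at a time. Remove from the unit disk its horizontal chords longer than $r$, and glue
the two remaining caps into a lens $L$. By slicing along horizontal lines, we show that the area
lost by $E$ under the horizontal translation of length $r$ is at most the anisotropic perimeter
of $E$ relative to $L$, minus $|L|$. The average of this inequality over the directions is
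\eqref{eq:fixed}.

The second step is an integration in $r$. We define
\begin{equation}\label{eq:theta}
\theta(r)\coloneqq
\begin{cases}
\frac2r\arcsin\frac r2&\text{if }0<r<2,\\
0&\text{if }r\geq2,
\end{cases}
\qquad\text{and}\qquad
\Lambda(\eps)\coloneqq\int_0^{+\infty}\theta(\eps s)\dd\mu(s).
\end{equation}

\begin{mainthm}[The isoperimetric deficit controls the nonlocal deficit]\label{thm:deficit}
Let $G$ satisfy \ref{Hrad} and \ref{Hint}. For every $\eps>0$ and every set of finite perimeter
$E\subseteq\R^2$ with $|E|=|B_1|$, we have
\begin{equation}\label{eq:deficit}
P_{G_\eps}(E)-P_{G_\eps}(B_1)\leq\Lambda(\eps)\big(P(E)-P(B_1)\big).
\end{equation}
Moreover, $\Lambda(\eps)<\pi/2$ for every $\eps>0$, and $\Lambda(\eps)\to1$ as $\eps\to0$.
\end{mainthm}

Theorem~\ref{thm:main} follows from this and the isoperimetric inequality as soon as
$\gamma\Lambda(\eps)<1$.

Several ingredients come from earlier work. Slicing a nonlocal perimeter along lines is already
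central in \cite{MP}. Comparing two planar figures through their chords in a fixed direction is a
classical route to Bonnesen-type inequalities (see \cite{Bon,Oss}), and our slicing computation
is of this kind. For a convex set containing a translate of $L$, our inequality in one direction
also follows from Matheron's lower bound on the area of an erosion \cite{Mat}
(see Remark~\ref{rmk:lens}).

The recent results closest to Theorem~\ref{thm:fixed} are those of Frank and Ivanisvili \cite{FI}
and of Lin, Yang, Yang, Yuan and Zhang \cite{LYYYZ}, who proved that disks maximize the fractional
perimeter at fixed perimeter; the case of $\R^3$ is treated in \cite{FLZ}. These results concern
homogeneous kernels, which do not satisfy \ref{Hint}, and both planar proofs proceed by reduction
to convex sets. Theorem~\ref{thm:fixed} gives their planar inequality for every nonnegative
radial kernel (see Remark~\ref{rmk:fractional}). To our knowledge, the choice of the lens and the
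resulting estimate at each fixed distance are new.

Finally, the condition $\gamma\Lambda(\eps)<1$ makes $\eps_A$ explicit. If
$G(x)=O(|x|^{-3-\beta})$ at infinity, with $\beta>0$ and $\beta\neq2$, then for $\gamma$ close to
$1$ one can take $\eps_A$ of order $(1-\gamma)^{\max(1/2,\,1/\beta)}$
(see Remark~\ref{rmk:constants}). The exponent obtained in \cite{MP} is
$\max(5/2,\,1/2+1/\beta)$.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} lists the three classical facts that we use, together with two
elementary computations. Theorem~\ref{thm:fixed} is proved in Section~\ref{sec:fixed}, and
Theorems~\ref{thm:deficit} and~\ref{thm:main} in Section~\ref{sec:min}.

\subsection*{Notation}
\mbox{}

\noindent\textsl{Sets and measures.}
The open unit disk is $B_1$, its boundary is $\bbS^1$, and $e_1=(1,0)$. We write $|E|$ for the
Lebesgue measure in $\R$ or $\R^2$, $\mathcal H^1$ for the length measure, $P(E)$ for the
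perimeter in the sense of De Giorgi, and $\nu_E$ for the outer unit normal.

\smallskip
\noindent\textsl{Polygons.}
A polygon is the interior of a finite union of closed triangles. It may be disconnected and may
have holes. Its boundary is made of finitely many edges, which meet only at vertices.

\section{Preliminaries}\label{sec:prelim}

Apart from basic integration theory, the proof relies only on the following textbook results. For
(i) and (ii) see \cite[Theorem~14.1, and Theorem~13.8 with the remarks following it]{Mag}, and for
(iii) see \cite[Section~5.3]{Sch}.

\begin{prp}\label{prp:classical}
Let $E\subseteq\R^2$ be a set of finite perimeter with $0<|E|<\infty$, and let $K\subseteq\R^2$ be
a compact convex set with nonempty interior.
\begin{enumerate}[label=(\roman*)]
\item (Isoperimetric inequality.) $P(E)^2\geq4\pi|E|$, with equality only if $E$ is a disk up to
a negligible set.
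\item (Density of polygons.) There are polygons $E_k$ with $|E_k\triangle E|\to0$ and
$P(E_k)\to P(E)$.
\item (Cauchy's formula.) $\int_{\bbS^1}\max_{z\in K}(z\cdot\sigma)\dH_\sigma=P(K)$.
\end{enumerate}
\end{prp}

In (ii) we may assume that $|E_k|=|E|$, after dilating $E_k$ by a factor which tends to $1$.

Next we express the nonlocal perimeter in terms of $D_r$.

\begin{lem}\label{lem:polar}
For every measurable set $E\subseteq\R^2$ and every $\eps>0$,
\begin{equation}\label{eq:polar}
P_{G_\eps}(E)=\frac2\eps\int_0^{+\infty}s\,g(s)\,D_{\eps s}(E)\dd s
=\int_0^{+\infty}\frac{D_{\eps s}(E)}{2\eps s}\dd\mu(s).
\end{equation}
In particular, $P_{G_\eps}(B_1)$ is finite.
\end{lem}

\begin{proof}
Setting $h=x-y$ and using Tonelli's theorem, we get
$P_{G_\eps}(E)=2\int_{\R^2}G_\eps(h)\,|E\setminus(E+h)|\dd h$. Writing $h=\eps s\sigma$ with
$\sigma\in\bbS^1$ gives \eqref{eq:polar}. Each chord of $B_1$ parallel to $\sigma$ meets
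$B_1\setminus(B_1+r\sigma)$ in a segment of length at most $r$. Hence $D_r(B_1)\leq4\pi r$ and
$P_{G_\eps}(B_1)\leq2\pi$.
\end{proof}

We now introduce the lens. For $\alpha\in[0,\pi/2]$, let $L_\alpha$ be the intersection of the two
closed unit disks centered at $(0,\pm\cos\alpha)$:
\[
L_\alpha=\big\{(a,b)~:~|a|\leq\sin\alpha,\ |b|\leq f(a)\big\},
\qquad f(a)\coloneqq\sqrt{1-a^2}-\cos\alpha .
\]

\begin{lem}\label{lem:lens}
For $\alpha\in(0,\pi/2]$ and $r=2\sin\alpha$, we have
\begin{equation}\label{eq:lens}
P(L_\alpha)=4\alpha,\qquad
|L_\alpha|=4\int_0^{\sin\alpha}f(a)\dd a=2\alpha-\sin2\alpha,
\end{equation}
and
\begin{equation}\label{eq:disk}
D_r(B_1)=2\pi(2\alpha+\sin2\alpha)=4\alpha P(B_1)-2\pi|L_\alpha|.
\end{equation}
\end{lem}

\begin{proof}
The lens consists of two circular segments of radius $1$ and angle $2\alpha$, which gives
\eqref{eq:lens}. Since $r=2\cos(\pi/2-\alpha)$, the set $B_1\cap(B_1+r\sigma)$ has the same area as
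$L_{\pi/2-\alpha}$, namely $\pi-2\alpha-\sin2\alpha$. This gives \eqref{eq:disk}.
\end{proof}

\section{Comparison with the disk at a fixed distance}\label{sec:fixed}

Throughout this section $\alpha\in(0,\pi/2]$ is fixed, $r=2\sin\alpha$, and $L=L_\alpha$. We denote
by $\varphi(\xi)\coloneqq\max_{z\in L}z\cdot\xi$ the support function of $L$.

\subsection{Translation in one direction}

The next lemma is the core of the paper.

\begin{lem}\label{lem:key}
Let $E$ be a polygon with no horizontal edge and with $|E|\geq|L|$. Then
\begin{equation}\label{eq:key}
|E\setminus(E+re_1)|+|L|\leq\int_{\partial E}\varphi(\nu_E)\dH .
\end{equation}
\end{lem}

\begin{proof}
We bound each side in terms of the slices $E_y\coloneqq\{x\in\R:(x,y)\in E\}$.

\smallskip
\noindent\textit{Step 1. Upper bound on the lost area.}
If $y$ is not the height of a vertex, $E_y$ is the union of $N(y)\geq0$ intervals, whose endpoints
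$x_1(y)<\dots<x_{2N(y)}(y)$ are locally affine in $y$. The total length $\ell(y)\coloneqq|E_y|$
then equals $\sum_j(-1)^jx_j(y)$. The function $\ell$ is piecewise affine and compactly supported,
and it is continuous because no edge is horizontal. We set
\[
w\coloneqq\min(\ell,r)\qquad\text{and}\qquad A\coloneqq\int_\R Nw\dd y .
\]
Each interval $I$ of $E_y$ contributes at most $|I\setminus(I+r)|=\min(|I|,r)\leq w(y)$ to
$|E_y\setminus(E_y+r)|$. Summing over the intervals and integrating in $y$, we obtain
\begin{equation}\label{eq:step1}
|E\setminus(E+re_1)|\leq A .
\end{equation}

\noindent\textit{Step 2. Lower bound on the anisotropic perimeter.}
Let
\[
\lambda\coloneqq\frac{\max w}{r}\in(0,1]\qquad\text{and}\qquad
a(y)\coloneqq\frac{w(y)}{2\lambda}.
\]
The function $a$ is continuous, piecewise affine, nonnegative and compactly supported, and its
maximum is $\sin\alpha$. For each $y$, the four points $(\pm a(y),\pm f(a(y)))$ belong to $L$, so
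\[
\varphi(\xi)\geq a(y)\,|\xi_1|+f(a(y))\,|\xi_2|\qquad\text{for all }\xi\in\R^2 .
\]
Along the edge $x=x_j(y)$ we have $\nu_E\dH=\pm(1,-x_j')\dd y$. In addition, $f(a)\geq0$ and
$\sum_j|x_j'|\geq|\ell'|\geq|w'|=2\lambda|a'|$ almost everywhere. Therefore
\[
\int_{\partial E}\varphi(\nu_E)\dH
\geq\int_\R\sum_{j=1}^{2N(y)}\Big(a+f(a)\,|x_j'|\Big)\dd y
\geq\frac A\lambda+2\lambda\int_\R f(a)\,|a'|\dd y .
\]
As $y$ runs through $\R$, $a(y)$ goes from $0$ to $\sin\alpha$ and back to $0$. The last integral
is thus at least $2\int_0^{\sin\alpha}f=|L|/2$, and we find
\begin{equation}\label{eq:step2}
\int_{\partial E}\varphi(\nu_E)\dH\geq\frac A\lambda+\lambda|L|
=A+|L|+(1-\lambda)\Big(\frac A\lambda-|L|\Big).
\end{equation}

\noindent\textit{Conclusion.}
The last term in \eqref{eq:step2} vanishes if $\lambda=1$. If $\lambda<1$, then $w=\ell$, so
$A\geq\int_\R\ell\dd y=|E|\geq|L|$ and this term is nonnegative. In both cases, \eqref{eq:step1}
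and \eqref{eq:step2} give \eqref{eq:key}.
\end{proof}

\begin{rmk}\label{rmk:lens}
The lens is chosen so that nothing is lost when the same computation is made on the disk. There
$\lambda=1$, and $(a(y),f(a(y)))$ is the point of $L$ at which the maximum defining
$\varphi(\sqrt{1-y^2},|y|)$ is attained.

For a convex set $E$ containing a translate of $L$, Matheron's inequality \cite{Mat} states that
$\{x:x+L\subseteq E\}$ has area at least $|E|-\int_{\partial E}\varphi(\nu_E)\dH+|L|$. Since $L$
contains the points $\pm\frac r2e_1$, this set lies in a translate of $E\cap(E+re_1)$, and
\eqref{eq:key} follows in that special case. We do not use this observation.
\end{rmk}

\subsection{Averaging over the directions}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By \eqref{eq:lens} and \eqref{eq:disk}, we have to show that $|E|\geq|L|$ implies
\begin{equation}\label{eq:avg}
D_r(E)+2\pi|L|\leq4\alpha P(E).
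\end{equation}
Since $|D_r(E)-D_r(F)|\leq4\pi|E\triangle F|$ for sets of finite area,
Proposition~\ref{prp:classical}(ii) allows us to assume that $E$ is a polygon.

For $\sigma\in\bbS^1$, let $R_\sigma$ be the rotation which sends $\sigma$ to $e_1$. Except for the
finitely many $\sigma$ parallel to an edge of $E$, Lemma~\ref{lem:key} applies to $R_\sigma E$ and
gives
\[
|E\setminus(E+r\sigma)|+|L|\leq\int_{\partial E}\varphi(R_\sigma\nu_E)\dH .
\]
For every unit vector $\nu$, the map $\sigma\mapsto R_\sigma\nu$ is an isometry of $\bbS^1$, so
$\int_{\bbS^1}\varphi(R_\sigma\nu)\dH_\sigma=P(L)=4\alpha$ by Cauchy's formula. Integrating the
previous inequality in $\sigma$ yields \eqref{eq:avg}.
\end{proof}

\section{Disks are the only minimizers}\label{sec:min}

\subsection{Integration against the kernel}

\begin{proof}[Proof of Theorem~\ref{thm:deficit}]
Let $E$ be a set of finite perimeter with $|E|=\pi$. For every $r>0$ we have
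\[
\frac{D_r(E)}{2r}\leq\frac{D_r(B_1)}{2r}+\theta(r)\big(P(E)-P(B_1)\big).
\]
For $r<2$ this is Theorem~\ref{thm:fixed}. For $r\geq2$ it holds because
$D_r(E)\leq2\pi|E|=D_r(B_1)$. We take $r=\eps s$ and integrate against $\mu$. By
Lemma~\ref{lem:polar}, the result is \eqref{eq:deficit}.

By strict convexity of $\arcsin$ on $[0,1]$, we have $0\leq\theta<\pi/2$. Also $\theta(r)\to1$ as
$r\to0$. Since $\mu$ is a probability measure, it follows that $\Lambda(\eps)<\pi/2$, and that
$\Lambda(\eps)\to1$ as $\eps\to0$ by dominated convergence.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:deficit}, there is $\eps_A>0$, depending only on $G$ and $\gamma$, such that
$\gamma\Lambda(\eps)<1$ for $0<\eps<\eps_A$. If $\gamma\leq2/\pi$, then $\gamma\Lambda(\eps)<1$ for
all $\eps>0$. For such $\eps$ and any competitor $E$ in \eqref{minpb}, inequality
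\eqref{eq:deficit} gives
\[
\calF_{\gamma,\eps}(E)-\calF_{\gamma,\eps}(B_1)
\geq\big(1-\gamma\Lambda(\eps)\big)\big(P(E)-P(B_1)\big).
\]
By the isoperimetric inequality, the right-hand side is positive unless $E$ is a disk of radius
$1$ up to a negligible set. All these disks have the same energy, so they are the minimizers, and
there are no others.
\end{proof}

\begin{rmk}[Dependence of $\eps_A$ on $\gamma$]\label{rmk:constants}
The Taylor coefficients of $\arcsin$ are nonnegative, so
$\arcsin t\leq t+(\frac\pi2-1)t^3\leq t+t^3$ on $[0,1]$. Hence $\theta(r)\leq1+r^2/4$ for $r<2$,
and
\[
\Lambda(\eps)\leq1+\eps^2\int_0^{2/\eps}s^4g(s)\dd s .
\]
If $M\coloneqq\int_0^{+\infty}s^4g(s)\dd s$ is finite, we can take
$\eps_A=\sqrt{(1-\gamma)/(\gamma M)}$. If $g(s)=O(s^{-3-\beta})$ at infinity with $0<\beta<2$,
then $\Lambda(\eps)\leq1+C(G)\eps^\beta$ for $\eps\leq1$, and we can take
$\eps_A=c(G)(1-\gamma)^{1/\beta}$.
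\end{rmk}

\begin{rmk}[Sets of prescribed perimeter]\label{rmk:fractional}
Let $|E|<\infty$ and $P(E)=P(B_1)$. Then $D_r(E)\leq D_r(B_1)$ for every $r>0$. Indeed, for
$r\geq2$ this follows from $|E|\leq\pi$. For $r=2\sin\alpha<2$ it is Theorem~\ref{thm:fixed} if
$|E|\geq|L_\alpha|$, and otherwise $D_r(E)\leq2\pi|L_\alpha|\leq D_r(B_1)$ by \eqref{eq:lens} and
\eqref{eq:disk}. The first equality in \eqref{eq:polar} does not use \ref{Hint}, so
$P_G(E)\leq P_G(B_1)$ for every nonnegative radial kernel $G$. For $G(x)=|x|^{-2-s}$ with
$0<s<1$, this is the inequality of \cite{FI,LYYYZ}.
\end{rmk}

\end{document}
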